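\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathrm B}
\newcommand{\ii}{\mathrm i}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{c_{\mathrm B}}
\newcommand{\cmk}{c_{\mathrm B}^{m,k}}
\newcommand{\cnn}{c_{\mathrm B}^{n,n}}
\newcommand{\cT}{\mathcal T}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\STr}{\mathcal{ST}_{\mathrm{rad}}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\relint}{relint}

\begin{document}
\title{\bf Points of continuity and limit values\\ of symplectic $G$-capacities}
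\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $1\le k\le m\le n$ we determine the points at which the $(m,k)$-equivariant Gromov radius is continuous on the space of $2n$-dimensional symplectic toric manifolds. Figalli, Palmer and Pelayo treated the case $k=m=n$. Then we compute all the limit values of the toric and semitoric packing capacities at every compact system.
\end{abstract}

\section{Introduction}

Gromov's non-squeezing theorem~\cite{Gr} made the size of symplectically embedded balls a basic invariant of a symplectic manifold $M$. The supremum $\cB(M)$ of their radii is the \emph{Gromov radius}, the model for the capacities of Ekeland and Hofer~\cite{EH}. Figalli, Palmer and Pelayo~\cite{FPP} introduced capacities for manifolds with a symplectic action of a Lie group $G$. For $1\le k\le m\le n$, their \emph{$(m,k)$-equivariant Gromov radius} of a $2n$-dimensional symplectic $\R^k$-manifold is
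\[
 \cmk(M)=\sup\{\,r>0\mid \text{there is a symplectic $\R^k$-embedding }\B^{2m}(r)\hookrightarrow M\,\}.
\]
Here $\R^k$ rotates the first $k$ coordinates of $\B^{2m}(r)\subset\CC^m$, embeddings are equivariant up to an automorphism of $\R^k$, and $\sup\varnothing=0$. They also defined the \emph{toric packing capacity} $\cT(M)=\sup(\sum r_i^{2n})^{1/2n}$ of a symplectic toric manifold, where the $r_i$ are the radii of disjoint $\T^n$-equivariantly embedded $2n$-balls. The semitoric analogues of $\cT$ and $\cnn$ are denoted by $\ST$ and $\STr$.

The main theorem of~\cite{FPP}, Theorem~1.3, extends a four-dimensional result of Figalli and Pelayo~\cite{FP}. It states that $\cT$, $\ST$ and $\cnn$ are everywhere discontinuous (for $n\ge2$), and that they are continuous once the number of elliptic fixed points is prescribed. In this paper we remove the restriction $(m,k)=(n,n)$, and we compute the discontinuities of these three capacities exactly at all compact systems.

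Let $M$ be a $2n$-dimensional symplectic toric manifold with momentum map $\mu$ and Delzant polytope $\De$. We let $\R^k$ act through the first $k$ circles of $\T^n$, with momentum map $\pr\circ\mu$, where $\pr\colon\R^n\to\R^k$ is the projection. Let $v$ be a vertex of $\De$ with primitive edge vectors $u_1,\dots,u_n$. The \emph{weights} at $v$ are the vectors $\pr(u_j)$. Let $F_v$ be the face at $v$ spanned by the edges of weight zero. For a nonzero weight $\alpha$ let $F_{v,\alpha}$ be the face at $v$ spanned by the edges with weight in $\Z\alpha$, and put
\[
 \ell(v,\alpha)=\max\{\,t\mid \pr(v)+t\alpha\in\pr(F_{v,\alpha})\,\},\qquad
 L(v)=\max_{\alpha_1,\dots,\alpha_k}\ \min_i\ \ell(v,\alpha_i),
\]
where $\alpha_1,\dots,\alpha_k$ are linearly independent weights at $v$. With $d=m-k$, put
\[
 w(v)=\begin{cases}
 0&\text{if }\dim F_v<d,\\
 \cB(\mu^{-1}(F_v))^2&\text{if }\dim F_v=d\ge1,\\
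 \infty&\text{if }\dim F_v>d\text{ or }d=0.
 \end{cases}
\]
Define $w^\circ(v)$ in the same way, with $\mu^{-1}(\relint F_v)$ in place of $\mu^{-1}(F_v)$.

\begin{prop}\label{prop_formula}
For all $1\le k\le m\le n$,
\[
 \max_v\min\{L(v),w^\circ(v)\}\ \le\ \cmk(M)^2\ \le\ \max_v\min\{L(v),w(v)\}.
\]
The two bounds are equal if $m-k\le2$, and also if no $F_v$ has dimension $m-k$.
\end{prop}

For $k=m=n$ this is Pelayo's description of equivariant balls by simplices~\cite{Pe}. Equivariant symplectic surfaces in toric manifolds are studied by Wen~\cite{Wen}. As in~\cite{FPP,PPRS}, we topologize toric manifolds by the volume of the symmetric difference of their polytopes.

\begin{theorem}[Continuity of the equivariant Gromov radii]\label{thm_cont}
Let $1\le k\le m\le n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On the space of $2n$-dimensional symplectic toric manifolds, $\cmk$ is continuous at $M$ if and only if one of the following holds:
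\begin{enumerate}[label=\textup{(\alph*)}]
\item $m=n$, and the fixed set of $\R^k$ has no component of codimension $2k$;
\item $k=1$, and one of the two extremal level sets of $\pr\circ\mu$ has an isotropy weight $\pm1$ and, if $m\ge2$, has dimension at least $2m$.
\end{enumerate}
In particular, $\cmk$ is everywhere discontinuous exactly when $k\ge2$ and either $m<n$ or $k=n$.
\item The restriction of $\cmk$ to the manifolds with exactly $N$ fixed points of $\T^n$ is continuous if $m-k\le2$. If $m-k\ge3$ it is lower semicontinuous, and it is continuous at every $M$ for which the fixed set of $\R^k$ has no component of dimension $2(m-k)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm_cont} contains \cite[Theorem 1.3(iii)]{FPP} as the case $k=m=n$. We do not know whether the restriction in (ii) is always continuous. This would imply the same statement for the classical Gromov radius; see Remark~\ref{rem_open}.

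For a capacity $c$, let $\Lim(c,M)$ be the set of all limits of $c(M_j)$ along sequences $M_j\to M$. Define $\cT^-(M)$ and $\ST^-(M)$ like $\cT(M)$ and $\ST(M)$, using only packings which leave at least one elliptic fixed point uncovered.

\begin{theorem}[Limit values of capacities]\label{thm_lim}
The following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every symplectic toric manifold $M$ of dimension $2n\ge4$,
\[
 \Lim(\cT,M)=[0,\cT^-(M)]\cup\{\cT(M)\},\qquad \Lim(\cnn,M)=[0,\cnn(M)].
\]
\item If $n=2$ then $\cT^-=\cT$. For every $n\ge3$ there is an $M$ with $\cT^-(M)<\cT(M)$.
\item For every compact simple semitoric manifold $M$,
\[
 \Lim(\ST,M)=[0,\ST^-(M)]\cup\{\ST(M)\},\qquad \Lim(\STr,M)=[0,\STr(M)].
\]
\end{enumerate}
In particular, these four capacities are upper semicontinuous at every compact system.
\end{theorem}

The corner chops of~\cite{FP,FPP} produce the limit values $0$ and $\cT^-(M)$. Theorem~\ref{thm_lim} shows that everything between them occurs, and that an arbitrary approximation of $M$ gives no other value except $\cT(M)$. The condition $\cT^-(M)<\cT(M)$ is the criterion in \cite[Proposition 6.4]{FPP}, whose four-dimensional case comes from~\cite{FP}. By (ii) it is never satisfied in dimension four.

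Section~\ref{sec_toric} reviews Delzant polytopes. We prove Proposition~\ref{prop_formula} in Section~\ref{sec_formula} and Theorem~\ref{thm_cont} in Section~\ref{sec_cont}. Sections~\ref{sec_limT} and~\ref{sec_limST} contain the toric and semitoric parts of Theorem~\ref{thm_lim}.

\section{Hamiltonian $\T^n$-actions and Delzant polytopes}\label{sec_toric}

\subsection{Conventions}

We take $\T^n=\R^n/\pi\Z^n$. In the coordinates $z_j=\sqrt{x_j}\,e^{2\ii\theta_j}$ the standard form on $\CC^n$ is $\omega_0=\sum dx_j\wedge d\theta_j$, and the momentum map is $x$. By Delzant's theorem~\cite{De}, our toric capacities are translation invariant functions on the space of Delzant polytopes in $\R^n$, and we study them there. Convergence in this space is equivalent to Hausdorff convergence; see~\cite{PS}. The \emph{length} of an edge always means its lattice length.

At a vertex $v$ we use the coordinates $y$ given by $v+\sum y_ju_j$. Let $\De_v$ be $\De$ minus the facets that do not contain $v$. It is convex, and open in the orthant $\{y\ge0\}$. By a result of Karshon and Tolman (\cite{KT}, stated as \cite[Lemma 7.3]{FPP}), there is a symplectomorphism
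\begin{equation}\label{eq_chart}
 \mu^{-1}(\De_v)\cong\{\,\xi\in\CC^n\mid(|\xi_1|^2,\dots,|\xi_n|^2)\in\De_v\,\}
\end{equation}
under which $t\in\T^n$ multiplies $\xi_j$ by $e^{2\ii\langle u_j,t\rangle}$. Hence the sets $\mu^{-1}(F_v)$ are the components of the fixed set of $\R^k$, so any two faces $F_v$ are equal or disjoint. Likewise $\mu^{-1}(F_{v,\alpha})$ is the component containing $\mu^{-1}(F_v)$ of the fixed set of
$H_\alpha=\{t\in\R^k\mid\langle\alpha,t\rangle\in\pi\Z\}$.

\subsection{Operations on polytopes}

Let $G$ be a face of codimension $l\ge2$, given at one of its vertices $v$ by $y_1=\dots=y_l=0$. Let $\ep>0$ be smaller than the length of every edge with exactly one endpoint in $G$. The \emph{blow-up of size $\ep$ along $G$} is the Delzant polytope $\De\cap\{y_1+\dots+y_l\ge\ep\}$. It replaces $v$ by the vertices $v+\ep u_i$, $i\le l$, whose edge vectors are
\begin{equation}\label{eq_blow}
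 u_i,\qquad u_j-u_i\quad(j\le l,\ j\ne i),\qquad u_j\quad(j>l).
\end{equation}
The edges of the second kind have length $\ep$. When $G$ is a vertex this is a \emph{corner chop}.

Let $K$ be an $n$-dimensional polytope with rational facet normals. There is a Delzant polytope $Q$ whose normal fan refines that of $K$ and contains all its unimodular cones \cite[Theorem 11.1.9]{CLS}. The polytopes $K+\ep Q$ are Delzant and tend to $K$ as $\ep\to0$ (compare~\cite{PS}). We call them \emph{resolutions} of $K$. They retain every facet normal of $K$. They also retain the edge vectors at every Delzant vertex of $K$, and those edges do not get shorter.

The next lemma is contained in the proof of \cite[Theorem 6.3]{FPP}, whose determinant argument we recall.

\begin{lemma}\label{lem_fan}
If $\De_j\to\De$ are Delzant polytopes which all have $N$ vertices, then $\De_j$ has the same normal fan as $\De$ for large $j$.
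\end{lemma}

\begin{proof}
Each vertex $v$ of $\De$ is a limit of vertices $v_j$ of $\De_j$, and by counting these are all the vertices of $\De_j$. If $vv'$ is an edge, an affine function which vanishes on it and is positive at the other vertices can be perturbed to vanish at $v_j$ and $v'_j$. So $v_jv'_j$ is an edge, and the unit edge directions at $v_j$ converge to those at $v$. The primitive edge vectors at $v_j$ have determinant $\pm1$, so the product of their norms is bounded. They are therefore eventually equal to those at $v$.
\end{proof}

\section{The equivariant Gromov radius of a toric manifold}\label{sec_formula}

We need two facts about non-equivariant embeddings. The first is a case of Gromov's $h$-principle~\cite{GrPDR} which has a short direct proof.

\begin{lemma}\label{lem_flex}
Every ball $\B^{2d}(R)$ embeds symplectically into every nonempty symplectic manifold of dimension greater than $2d$.
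\end{lemma}

\begin{proof}
Write $D(r)=\B^2(r)$. By Darboux's theorem it suffices to find, for given $R$ and $\ep$, some $\delta>0$ and a symplectic embedding $D(R)^d\times D(\delta)\hookrightarrow D(\ep)^{d+1}$. The graph of $z\mapsto\ep(z/\ep)^p$ is a symplectic disk of area $(p+1)\pi\ep^2$ in $D(\ep)^2$. For large $p$ it contains a closed disk of area $\pi R^2$, and the symplectic neighborhood theorem gives the case $d=1$. The general case follows inductively from
\[
 D(R)^{d-1}\times\big(D(R)\times D(\delta)\big)\hookrightarrow
 \big(D(R)^{d-1}\times D(\delta')\big)\times D(\delta')\hookrightarrow D(\ep)^d\times D(\ep).\qedhere
\]
\end{proof}

\begin{theorem}[\cite{CHMP,CMM}]\label{thm_four}
A symplectic toric $4$-manifold with polygon $F$ has the same Gromov radius as its open subset $\relint F\times\T^2$.
\end{theorem}

This combines two results. Place $F$ in the positive quadrant with a vertex at the origin and two edges on the axes. By~\cite{CHMP}, the closed manifold and the toric domain in $\CC^2$ over $F$ admit embeddings of the same open ellipsoids. By \cite[Theorem 1.2.1]{CMM}, whether an open ball embeds into the interior of the toric domain over a compact convex region depends only on the weight expansion of the region, whether or not it meets the axes. Translating $F$ off the axes does not change its weight expansion. We use Theorem~\ref{thm_four} only for the case $m-k=2$ of the equality in Proposition~\ref{prop_formula} and of Theorem~\ref{thm_cont}(ii).

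\begin{proof}[Proof of Proposition~\ref{prop_formula}]
Write points of $\CC^m=\CC^k\times\CC^d$ as $(z,\zeta)$, put $x_i=|z_i|^2$, and let $\Phi=\pr\circ\mu$.

\emph{The upper bound.} Let $\rho\colon\B^{2m}(r)\hookrightarrow M$ be a symplectic $\R^k$-embedding. This means that there are linearly independent $\alpha_1,\dots,\alpha_k\in\R^k$ with
\begin{equation}\label{eq_equiv}
 \rho\big((e^{2\ii\langle\alpha_i,t\rangle}z_i)_{i=1}^k,\zeta\big)=t\cdot\rho(z,\zeta)\qquad\text{for all }t\in\R^k.
\end{equation}
Momentum maps are unique up to a constant, so
\begin{equation}\label{eq_moment}
 \Phi\circ\rho=\Phi(\rho(0))+\textstyle\sum_i x_i\alpha_i.
\end{equation}
The ball $\{0\}\times\B^{2d}(r)$ is mapped into a fixed component $\mu^{-1}(F_v)$, so $r^2\le w(v)$.

By~\eqref{eq_equiv}, in the weight decomposition of $T_{\rho(0)}M$ the vector $d\rho_0(e_i)$ has only components $\xi_+$ and $\xi_-$ of weights $\alpha_i$ and $-\alpha_i$. The quadratic terms of~\eqref{eq_moment} give $|\xi_+|^2-|\xi_-|^2=1$. Thus $\xi_+\ne0$, and $\alpha_i$ is a weight at $v$, because isotropy weights are constant along a fixed component. The $z_i$-axis is fixed by $H_{\alpha_i}$, so it is mapped into $\mu^{-1}(F_{v,\alpha_i})$. Now~\eqref{eq_moment} gives $r^2\le\ell(v,\alpha_i)$ for each $i$, and hence $r^2\le L(v)$.

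\emph{The lower bound.} Fix $v$ and $0<a<b<\min\{L(v),w^\circ(v)\}$. We embed $\B^{2m}(\sqrt a)$ into the chart~\eqref{eq_chart}. Choose independent weights $\alpha_i$ with $\ell(v,\alpha_i)>b$. Let $I_0$ be the set of $j$ with $\pr(u_j)=0$. Let $I_i$ be the set of $j$ with $\pr(u_j)=n_j\alpha_i$ for a nonzero integer $n_j$, and pick $j(i)\in I_i$ with $n_{j(i)}=1$. The sets $I_0,\dots,I_k$ are disjoint. Choose $q_i\in\relint F_{v,\alpha_i}$ with $\pr(q_i)=\pr(v)+b\alpha_i$. Its coordinates $q_{ij}$ are positive for $j\in I_0\cup I_i$ and zero otherwise, and $\sum_{j\in I_i}n_jq_{ij}=b$.

First we construct the components in $\CC^{I_i}$ for $i\ge1$. Let $\eta>0$, and let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[\eta,\infty)$. For $j\in I_i$ put
\[
 Y_j(x_i)=x_i\Big((1-\chi(x_i)^2)\,\delta_{j,j(i)}+\chi(x_i)^2\,\frac{q_{ij}}b\Big),\qquad
 \phi_i(\sqrt{x_i}\,e^{2\ii\theta_i})=\Big(\sqrt{Y_j(x_i)}\,e^{2\ii n_j\theta_i}\Big)_{j\in I_i}.
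\]
The map $\phi_i\colon\CC\to\CC^{I_i}$ is smooth, being the inclusion of an axis near $0$. Since $\sum n_jY_j(x_i)=x_i$, it pulls $\omega_0$ back to $dx_i\wedge d\theta_i$. It is injective, because this identity recovers $x_i$ and the component $j(i)$ then recovers $\theta_i$.

Next we construct the component in $\CC^{I_0}$, in action-angle coordinates. There is a symplectic embedding
\[
 (P,\Theta)\colon\B^{2d}(\sqrt b)\hookrightarrow\relint F_v\times\T^{I_0}.
\]
This follows from $b<w^\circ(v)$ if $\dim F_v=d\ge1$ and from Lemma~\ref{lem_flex} if $\dim F_v>d$, and it is trivial if $d=0$. Let $q_i^0=(q_{ij})_{j\in I_0}$. On the convex set $\Omega=\{(x,\zeta)\in\R^k\times\CC^d\mid\sum x_i+|\zeta|^2<b\}$ define
\[
 g(x,\zeta)=\Big(sP(\zeta/\sqrt s)+\sum_i\frac{x_i}b\,q_i^0,\ \Theta(\zeta/\sqrt s)\Big)\in\R^{I_0}\times\T^{I_0},
 \qquad s=1-\sum_i\frac{x_i}b.
\]
For each fixed $x$ this is a symplectic embedding in $\zeta$. So the closed form $g^*\omega_0-\omega_\zeta$, where $\omega_\zeta$ is the standard form of $\CC^d$, vanishes on the slices $x=\text{const}$. A primitive of it on $\Omega$ is closed on these slices. Subtracting the differential of its integral along the segment from $(x,0)$ to $(x,\zeta)$ leaves a primitive $\sum h_i(x,\zeta)\,dx_i$. Thus
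\[
 g^*\omega_0=\omega_\zeta+\textstyle\sum_i dh_i\wedge dx_i .
\]
For $x\ge0$ the action coordinates of $g$ are positive, so we may regard $g$ as a map to $\CC^{I_0}$.

Let $\rho_0(z,\zeta)\in\CC^n$ have the components $g(x,\zeta),\phi_1(z_1),\dots,\phi_k(z_k)$, with all other coordinates zero. This map is injective, it satisfies~\eqref{eq_equiv}, and $\rho_0^*\omega_0=\omega_0+\sum dh_i\wedge dx_i$. The equivariant diffeomorphism $\psi(z,\zeta)=((e^{2\ii h_i(x,\zeta)}z_i)_i,\zeta)$ preserves $x$ and $\zeta$, and $\psi^*\omega_0=\omega_0+\sum dx_i\wedge dh_i$. Hence $\rho=\rho_0\circ\psi$ is an equivariant symplectic embedding of the closed ball of radius $\sqrt a$ into $\CC^n$.

It remains to see that its image lies in the chart. The momentum image of $\rho(z,\zeta)$ lies in the orthant, within $O(\eta)$ of the convex combination
\[
 sP(\zeta/\sqrt s)+\textstyle\sum_i(x_i/b)\,q_i .
\]
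On the closed ball we have $|\zeta|^2/s\le a$. So these combinations lie in a compact subset of $\De_v$ which does not depend on $\eta$. For small $\eta$ the image of $\rho$ therefore lies in~\eqref{eq_chart}.

\emph{Equality.} We have $w(v)=w^\circ(v)$ by definition unless $\dim F_v=d\ge1$. In that case it holds for $d=1$, since both are the length of the edge $F_v$, and for $d=2$ by Theorem~\ref{thm_four}.
\end{proof}

Comparing volumes also gives
\begin{equation}\label{eq_vol}
 w(v)^d\le d!\,\vol(F_v)\qquad\text{if }\dim F_v=d\ge1,
\end{equation}
where the volume is normalized by the lattice parallel to $F_v$.

\section{Continuity of symplectic $\R^k$-capacities}\label{sec_cont}

In this section we write $\kappa(\De)=\cmk(M)^2$, where $M$ has polytope $\De$.

\subsection{A fixed number of fixed points}

\begin{proof}[Proof of Theorem~\ref{thm_cont}(ii)]
By Lemma~\ref{lem_fan} we may fix the normal fan. Then the weights are constant and each $L(v)$ is continuous. The number $\cB(\relint F\times\T^d)^2$ is monotone in $F$, invariant under translations and homogeneous of degree one. A nearby face lies, up to translations, between $(1-\eta)F$ and $(1+\eta)F$ with $\eta$ small, so $w^\circ(v)$ is continuous. Both continuity statements now follow from Proposition~\ref{prop_formula}.

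If $\De_j\to\De$ with a fixed fan, Delzant's construction realizes these polytopes by invariant forms $\omega_j\to\omega$ on one $\T^n$-manifold, with smooth convergence. Let $\rho\colon\B^{2m}(r)\hookrightarrow(M,\omega)$ be a symplectic $\R^k$-embedding and let $r'<r$. The invariant forms $\rho^*\omega_j-\omega_0$ and their radial primitives tend to zero on compact sets. For large $j$, Moser's argument gives an equivariant symplectic embedding $(\B^{2m}(r'),\omega_0)\hookrightarrow(\B^{2m}(r),\rho^*\omega_j)$. This proves lower semicontinuity.
\end{proof}

\subsection{Lowering and raising the radius}

\begin{lemma}\label{lem_lower}
If $k\ge2$, every $\De$ is a limit of Delzant polytopes $\De_\ep$ with $\kappa(\De_\ep)\to0$.
\end{lemma}

\begin{proof}
The distinct faces $F_v$ are disjoint and have codimension at least $k$. Let $\De_\ep$ be the blow-up of size $\ep$ along all of them. Every vertex $v'$ of $\De_\ep$ lies on a new facet $E$, and $\pr(E)$ has diameter $O(\ep)$. By~\eqref{eq_blow}, the only edge at $v'$ which leaves $E$ has a nonzero weight $\beta$. Among $k\ge2$ independent weights at $v'$ there is one, $\alpha$, with $\beta\notin\Z\alpha$. Then $F_{v',\alpha}\subset E$ and $|\alpha|\ge1$, so $\ell(v',\alpha)=O(\ep)$. Hence $L(v')=O(\ep)$, and Proposition~\ref{prop_formula} applies.
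\end{proof}

\begin{lemma}\label{lem_raise}
If $m<n$, every $\De$ is a limit of Delzant polytopes $\De_j$ with $\inf_j\kappa(\De_j)>0$.
\end{lemma}

\begin{proof}
Choose a facet $D$ whose primitive inward normal $\nu$ is not in $\R^k\times\{0\}$. Then $\pr$ has rank $k$ on $\nu^\perp$. Choose a basis $u_1,\dots,u_{n-1}$ of $\nu^\perp\cap\Z^n$ with $\pr(u_i)=0$ for $k<i<n$, and $u_n\in\Z^n$ with $\langle\nu,u_n\rangle=1$. Let $y$ be the corresponding coordinates centered at a point $o\in\relint D$. The polytopes
\[
 K_j=\De\cap\{\,y_i+jy_n\ge0\text{ for all }i<n\,\}
\]
tend to $\De$. The point $o$ is a Delzant vertex of $K_j$, with edges along $u_1,\dots,u_{n-1}$ whose lengths are at least some $\delta>0$ independent of $j$. Let $\De_j$ be a resolution within distance $1/j$ of $K_j$. In the chart~\eqref{eq_chart} at the corresponding vertex, the ball of radius $\sqrt\delta$ in the coordinates $\xi_1,\dots,\xi_m$ is $\R^k$-equivariantly embedded.
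\end{proof}

\begin{lemma}\label{lem_zero}
If $m=n$, then $\kappa(\De)=0$ exactly when no $F_v$ has dimension $n-k$, and $\kappa$ is continuous at every such $\De$.
\end{lemma}

\begin{proof}
Since $\dim F_v\le n-k$, the first claim follows from Proposition~\ref{prop_formula}. For the second we may assume $k<n$. Suppose $\De_j\to\De$ and $\kappa(\De_j)\ge\delta>0$. There are vertices $v_j$ with $\dim F_{v_j}=n-k$ and $L(v_j),w(v_j)\ge\delta$. At $v_j$ there are exactly $k$ nonzero weights. They are independent, and they are bounded because $L(v_j)\ge\delta$.

Pass to a subsequence along which these weights are constant, spanning a cone $C$, and $F_{v_j}$ converges to a convex set $F'\subset\De\cap\pr^{-1}(p)$. By~\eqref{eq_vol}, $F'$ has dimension $n-k$. From $\pr(\De_j)\subset\pr(v_j)+C$ we get $\pr(\De)\subset p+C$, so $p$ is a vertex of $\pr(\De)$. Thus $\De\cap\pr^{-1}(p)$ is a face of dimension $n-k$ on which $\pr$ is constant, and $\kappa(\De)>0$.
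\end{proof}

\subsection{Circle actions}

Let $k=1$. Let $W=W(\De)$ be the length of the interval $\pr(\De)$, which we translate to $[0,W]$. We call $\pr(v)$ the \emph{level} of $v$. Let $F^-$ and $F^+$ be the faces at levels $0$ and $W$. Whenever the weight in question occurs at $v$,
\begin{equation}\label{eq_ell}
 \ell(v,1)=W-\pr(v),\qquad \ell(v,-1)=\pr(v),\qquad \ell(v,\alpha)\le W/2\quad\text{for }|\alpha|\ge2.
\end{equation}
We call $F^\pm$ \emph{good} if it has the weight $\mp1$ and either $m=1$ or $\dim F^\pm\ge m$. Condition (b) of Theorem~\ref{thm_cont} says that one of the two faces is good. By Proposition~\ref{prop_formula} and~\eqref{eq_ell}, this implies $\kappa=W$.

\begin{lemma}\label{lem_open}
Having a good face is an open condition. Hence $\kappa$ is continuous at every $\De$ with a good face.
\end{lemma}

\begin{proof}
Suppose $F^-$ is good and $\De_j\to\De$. It suffices to show that $F_j^-$ is good along a subsequence. We have $e_1=\sum_{i=1}^l b_i\nu_i$, where the $\nu_i$ are the primitive inward normals of the facets containing $F^-$ and the positive integers $b_i$ are its nonzero weights. Say $b_1=1$. In the same way write $e_1=\sum_{i=1}^{l'}b_i'\nu_i'$ for $\De_j$.

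Fix an interior point $o$ of $\De$ and let $h_j(\nu)=\max_{y\in\De_j}\langle\nu,o-y\rangle$. For large $j$ we have $h_j(\nu)\ge c|\nu|$ with $c>0$ fixed, and $\sum b'_ih_j(\nu_i')=h_j(e_1)$ is bounded. So we may assume that $l'$, $b_i'$ and $\nu_i'$ do not depend on $j$. In the limit,
\[
 \min_\De\langle e_1,\cdot\rangle=\sum_i b_i'\min_\De\langle\nu_i',\cdot\rangle .
\]
Hence each $\nu_i'$ attains its minimum on all of $F^-$, and so is a combination of $\nu_1,\dots,\nu_l$ with nonnegative integer coefficients. The $\nu_i'$ are independent, so $l'\le l$, that is, $\dim F_j^-\ge\dim F^-$. Comparing the coefficients of $\nu_1$ shows that some $b_i'$ equals $1$.
\end{proof}

If neither face is good we want to lower $\kappa$. A corner chop may create a fixed face of large dimension near an extremal level, so we use blow-ups in codimension two instead.

\begin{lemma}\label{lem_erode}
Let $m\ge2$ and suppose that neither face of $\De$ is good. There is a constant $C$ such that for every $\lambda\in(0,1)$ there are $\gamma>0$ and Delzant polytopes $\De_\ep\to\De$ with
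\[
 \kappa(\De_\ep)\le\max\{C\lambda,\ W/2,\ W-\gamma\}.
\]
If $m=n$ then moreover $\kappa(\De_\ep)\le C\lambda$.
\end{lemma}

\begin{proof}
Implied constants in this proof may depend on $\De$ and $\lambda$.

\emph{The construction.} A face is the intersection of the facets containing it. So there are facets $D^\pm\supset F^\pm$ with $D^\pm\not\supset F^\mp$. A \emph{step} at $D=D^\pm$ is a blow-up along a facet $G$ of $D$. Within $D$ it moves $G$ inwards by the size of the step. We keep the names $D$ and $G$ after a step. If $D^-$ and $D^+$ meet, first blow up $D^-\cap D^+$ with size $3\ep$. This is a step at both facets, it makes them disjoint, and $D^-\cap D^+$ contains neither $F^-$ nor $F^+$.

For $D=D^\pm$ fix $o\in\relint F^\pm$. The original facet $D$ has the homothetic copies $D_t=o+(1-t)(D-o)$, $0\le t\le1-\lambda$. In $D_t$ the facet $G$ has moved by $th_G$, where $h_G$ is the lattice distance from $o$ to $G$. Let $t$ increase from $0$ to $1-\lambda$, and make a step along $G$ whenever it lags by $\ep$ behind its position in $D_t$. Use strictly decreasing sizes in $(\ep/2,\ep)$. There are $O(1/\ep)$ steps, the current facet $D$ stays within $O(\ep)$ of $D_t$, and no $G\supset F^\pm$ is ever moved. Do this for $D^-$ and then for $D^+$, and call the result $\De_\ep$.

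These steps are allowed for small $\ep$. The edges inside $D$ have lengths bounded below. An edge which leaves $D$ either has length greater than $2\ep$, or was created by an earlier step at $D$ and has the size of that step as its length.

Let $y$ and $y_G$ be the lattice distances from $D$ and from the other facet of $\De$ through $G$. A step along $G$ removes a subset of $\De$ on which $0\le y\le3\ep$ and on which $y_G+py$, for some integer $p$, ranges in an interval of length $3\ep$. By Fubini's theorem this set has volume $O(\ep^2)$, uniformly in $p$. The total volume removed is $O(\ep)$, so $\De_\ep\to\De$.

\emph{The levels of the vertices.} A vertex $v$ of $D$ gives rise to a \emph{moving} vertex, which stays in $D$ within $O(\ep)$ of the segment from $v$ to $o+\lambda(v-o)$. Each step that moves it \emph{leaves behind} a vertex on the edge which leaves $D$. The first of these is within $O(\ep)$ of $v$, and each later one lies between the previous one and the moving vertex. So all these descendants of $v$ are within $O(\ep)$ of that segment. Hence there is $\gamma>0$, independent of $\ep$, such that every vertex of $\De_\ep$ of level less than $\gamma$ descends from a vertex of $F^-$, and every vertex of level greater than $W-\gamma$ descends from a vertex of $F^+$.

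\emph{The weights.} Let $v\in F^-\cap D$ have weights $b_1,\dots,b_{n-1}\ge0$ along $D$ and $b_n\ge0$ along the remaining edge. The moving vertex keeps $b_1,\dots,b_{n-1}$. Let $\beta$ be its last weight, which initially equals $b_n$. By~\eqref{eq_blow}, a step which moves it along its $i$th edge replaces $\beta$ by $\beta-b_i$, and leaves behind a vertex with weights
\[
 \beta,\qquad b_i-\beta,\qquad b_j\quad(j<n,\ j\ne i).
\]
If $D=D^-$ then $b_n>0$, and $b_i=0$ at every such step because $G\not\supset F^-$. So the moving vertex keeps all the weights of $v$, and a vertex left behind has one zero weight replaced by $-b_n$. If $D=D^+$ then $b_n=0$ because $D^+\not\supset F^-$, and $-\beta$ is a nonnegative integer combination of the $b_j$. In this case a descendant has the weights of $v$ if $\beta=0$. If $\beta<0$ it has fewer zero weights than $v$, and its positive weights are sums of the $b_j$.

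In both cases a descendant $v'$ of $v$ satisfies one of the following:
\begin{itemize}
\item it has the same weights as $v$, and so lies in the minimal face of $\De_\ep$;
\item $\dim F_{v'}<\dim F^-$, and $v'$ has the weight $1$ only if $F^-$ does.
\end{itemize}
The minimal face of $\De_\ep$ has the dimension and weights of $F^-$, and it converges to a copy of $F^-$ scaled by $\lambda$. The same statements hold at the maximum, with the signs reversed.

\emph{The estimate.} If $F^-$ has the weight $1$ then $\dim F^-\le m-1=d$, since $F^-$ is not good. So a vertex $v'$ of level less than $\gamma$ with the weight $1$ either has $w(v')=0$, or lies in the minimal face and has $w(v')\le C\lambda$ by~\eqref{eq_vol}, for small $\ep$. Here $C$ depends only on $\De$. The same holds for vertices of level greater than $W-\gamma$ with the weight $-1$. All other vertices have $L(v')\le\max\{W/2,W-\gamma\}$ by~\eqref{eq_ell}. Proposition~\ref{prop_formula} gives the first claim.

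If $m=n$ then $w(v')=0$ unless $F_{v'}$ is a facet. Such a facet is extremal, and then $w(v')\le C\lambda$ by~\eqref{eq_vol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cont}(i)]
Conditions (a) and (b) are sufficient by Lemmas~\ref{lem_zero} and~\ref{lem_open}. Suppose that neither holds. Then $n\ge2$, because (b) always holds for $n=1$.

If $m=n$ then $\kappa(\De)>0$ by Lemma~\ref{lem_zero}. Every neighborhood of $\De$ contains polytopes with arbitrarily small $\kappa$, by Lemma~\ref{lem_lower} if $k\ge2$ and by Lemma~\ref{lem_erode} if $k=1$. If $m<n$ and $k\ge2$, Lemmas~\ref{lem_lower} and~\ref{lem_raise} show that $\kappa$ has no limit at $\De$.

Finally let $m<n$ and $k=1$. A resolution of $\De\cap\{\pr\ge\ep\}$ has a facet as its minimal face, with weight $1$ and dimension $n-1\ge m$. This face is good, so $W\in\Lim(\kappa,\De)$. If $m=1$ then $\kappa(\De)<W$ by~\eqref{eq_ell}. If $m\ge2$, Lemma~\ref{lem_erode} with small $\lambda$ gives a limit value less than $W$. In every case $\kappa$ is discontinuous at $\De$.

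For the last sentence of (i), a cube satisfies (b) if $k=1$ and either $m<n$ or $n=1$. The parallelepiped spanned by $e_1,e_1+e_2,\dots,e_1+e_n$ satisfies (a) if $k<m=n$.
\end{proof}

\section{Limit values of symplectic $\T^n$-capacities}\label{sec_limT}

Let $n\ge2$. The simplex of size $a\ge0$ at a vertex $v$ is
\[
 \Sigma(v,a)=\{\,v+\textstyle\sum y_ju_j\mid y\ge0,\ \sum y_j<a\,\}.
\]
It is \emph{admissible} if it lies in $\De$, that is, if no edge at $v$ is shorter than $a$. It is then the intersection of $\De$ with an open half-space. A \emph{packing} is a vector $a=(a_v)$ for which the simplices $\Sigma(v,a_v)$ are admissible and disjoint. By Pelayo and Schmidt~\cite{PeSc}, the set $R$ of packings is the polytope
\begin{equation}\label{eq_R}
 a\ge0,\qquad a_v+a_{v'}\le\operatorname{length}(vv')\quad\text{for every edge }vv'.
\end{equation}
By~\cite{Pe} (see \cite[Theorem 6.2]{FPP}) and Proposition~\ref{prop_formula},
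\begin{equation}\label{eq_caps}
 \cT(M)^{2n}=\max_{a\in R}\sum_v a_v^n,\qquad \cnn(M)^2=\max_{a\in R}\max_v a_v .
\end{equation}
The number $\cT^-(M)^{2n}$ is the first maximum taken over the packings with a zero entry.

\begin{lemma}\label{lem_compact}
Let $\De_j\to\De$ and let $a^j$ be a packing of $\De_j$. There are a subsequence and a packing $a$ of $\De$ with $\sum(a^j_v)^n\to\sum a_v^n$ and $\max a_v^j\to\max a_v$. Moreover, every vertex $v$ with $a_v>0$ is a limit of vertices of $\De_j$ with the same edge vectors as $v$.
\end{lemma}

\begin{proof}
Consider admissible simplices $\Sigma_j\subset\De_j$ of size at least $\delta>0$. Their primitive edge vectors have norm at most $\operatorname{diam}(\De_j)/\delta$. Along a subsequence these vectors are constant, and the centers and sizes converge. The polytope $\De$ contains the limit simplex and is contained in the cone which it spans at its center. So the center is a vertex of $\De$ with these edge vectors, and the limit simplex is admissible. Limits of disjoint simplices have disjoint interiors. As they are open in $\De$, they are disjoint.

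Order the simplices of $a^j$ by decreasing size, adding empty ones if necessary. Pass to a subsequence along which the first $N+1$ sizes converge, where $N$ is the number of vertices of $\De$. After passing to a further subsequence, the simplices with positive limiting size converge to a packing $a$ of $\De$. There are at most $N$ of them, so the sizes of all the others tend to zero uniformly.

The number of these small simplices may be unbounded. However, an admissible simplex which contains a point at distance at least $r$ from $\partial\De_j$ contains half of a Euclidean ball of radius $r$. So the small simplices lie within distance $o(1)$ of $\partial\De_j$. They are disjoint, so their total volume tends to zero.
\end{proof}

Order the vertices $v_1,\dots,v_N$ of $\De$ so that each $v_i$ with $i\ge2$ is joined to an earlier vertex by an edge $E_i$, of length $\ell_i$. Any vertex may be chosen as $v_1$. For $i\ge2$ and $0\le s\le\ell_i$ put
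\[
 R_i(s)=\{\,a\in R\mid a_{v_1}=\dots=a_{v_{i-1}}=0,\ a_{v_i}\le s\,\}.
\]

\begin{lemma}\label{lem_edge}
If $0<s<\ell_i$, there are polytopes $\De_\ep\to\De$, obtained by corner chops, for which the two maxima in~\eqref{eq_caps} converge to the corresponding maxima over $R_i(s)$.
\end{lemma}

\begin{proof}
Chop $v_1,\dots,v_{i-1}$ with size $\ep$. Then repeatedly chop the endpoint of $E_i$ other than $v_i$, with strictly decreasing sizes in $(\ep/2,\ep)$, until the length of $E_i$ lies in $(s,s+\ep]$. Each chop is allowed, since the other edges at that endpoint have the previous size as their length. There are $O(1/\ep)$ chops, so the volume removed is $O(\ep^{n-1})$ and $\De_\ep\to\De$.

Each of the $O(1/\ep)$ new vertices has an edge of length at most $\ep$. In any packing of $\De_\ep$ the entries at these vertices are at most $\ep$, and they contribute $O(\ep^{n-1})$ to $\sum a_v^n$. The entries at the old vertices, multiplied by $1-O(\ep)$, form an element of $R_i(s)$. Conversely, every element of $R_i(s)$, multiplied by $1-O(\ep)$, is a packing of $\De_\ep$.
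\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lim}(i)]
Let $M_j\to M$ be such that $\cT(M_j)$ has a limit, and apply Lemma~\ref{lem_compact} to optimal packings. If $a$ has a zero entry, the limit is at most $\cT^-(M)$. Otherwise, for large $j$ in the subsequence, the fan of $\De_j$ contains every maximal cone of the fan of $\De$, so the fans are equal. The limit is then $\cT(M)$, by the continuity of $\cT$ for a fixed number of fixed points \cite[Theorem 1.3(i)]{FPP}. Lemma~\ref{lem_compact} also shows that no limit value of $\cnn$ exceeds $\cnn(M)$.

Conversely, the maximum of $\sum a_v^n$ over $R_i(s)$ is continuous in $s$, because decreasing an entry of a packing gives a packing. We have
\[
 R_2(\ell_2)=\{a\in R\mid a_{v_1}=0\},\qquad R_i(0)=R_{i+1}(\ell_{i+1}),\qquad R_N(0)=\{0\}.
\]
Choose $v_1$ to be left uncovered by a packing which realizes $\cT^-(M)$. Then these maxima fill the interval $[0,\cT^-(M)^{2n}]$. The set $\Lim(\cT,M)$ is closed, so it contains $[0,\cT^-(M)]$ by Lemma~\ref{lem_edge}. The same argument applies to $\cnn$ if we choose $v_1$ different from the center of one largest admissible simplex.
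\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lim}(ii)]
Let $n=2$ and suppose that an optimal packing has only positive entries. List them cyclically as $a_0,\dots,a_{N-1}$, with $t=a_0$ the smallest. Define $a_0^\pm=0$ and $a_i^\pm=a_i\pm(-1)^it$ for $i\ge1$. Both vectors satisfy~\eqref{eq_R}. The mean of their sums of squares is $\sum a_i^2+(N-2)t^2$. This contradicts optimality, since $N\ge3$.

Let $n\ge3$. In the cube $[0,3+\delta]^n$, chop with size $2$ every vertex with an even number of nonzero coordinates. Denote the new vertices by $p$ and the remaining old ones by $q$. Each chop creates $n$ vertices which are pairwise joined by edges of length $2$. Each $p$ is joined to exactly one $q$, by an edge of length $1+\delta$.

For $\delta=0$, a vertex $q$ with $a_q=s\in[0,1]$ and its $n$ neighbors contribute at most $s^n+n(1-s)^n\le n$, with equality only if $s=0$. So the unique optimal packing $a^0$ has $a_p=1$ and $a_q=0$. For small $\delta>0$, every optimal packing is close to $a^0$ by compactness, and it is a vertex of $R$ by strict convexity. It therefore has the form $a^0+\delta b$, where $b$ is one of the finitely many vertices of the polyhedron
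\[
 b_p+b_{p'}\le0,\qquad b_p+b_q\le1,\qquad b_q\ge0\qquad(pp'\text{ and }pq\text{ edges}).
\]
Its value is $\sum(a^0_v)^n+n\delta\sum b_p+O(\delta^2)$. Adding the inequalities for the edges $pp'$ gives $\sum b_p\le0$. Since $n\ge3$, equality forces $b_p=0$ for all $p$. As $a^0$ is itself a packing, for small $\delta$ an optimal packing has all $b_p=0$, and then all $b_q=1$. All its entries are positive, so $\cT^-<\cT$.
\end{proof}

\section{Limit values of symplectic $(S^1\times\R)$-capacities}\label{sec_limST}

We recall what we need from \cite[Sections 3 and 7]{FPP}. Let $M$ be a compact simple semitoric manifold with $m_f$ focus-focus points. Once its twisting indices are fixed, it has a convex polygon for each choice of signs in $\{\pm1\}^{m_f}$. We call these polygons its \emph{representatives}. Each has $m_f$ marked interior points, on distinct vertical lines. A closed \emph{cut} runs from each marked point up or down to the boundary, according to the sign. Two representatives differ by a piecewise integral shear, which breaks along the vertical lines where their signs differ. In particular this map is affine near any point which lies off the cuts of both.

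A \emph{true vertex} is a point which is a vertex of a representative whose cuts miss it. It is a Delzant vertex there. The true vertices correspond to the elliptic-elliptic points, and there are at least two of them. They divide the boundary into \emph{edges}. Each edge is vertical or lies in the top or the bottom boundary. So it misses the cuts of some representative, in which it is a segment.

An \emph{admissible simplex} is a set which, in some representative, is an admissible simplex $\Sigma(v,a)$ that misses the cuts. Packings are determined by their vectors of sizes, which form a compact set $R$ that is preserved by decreasing an entry \cite[Theorem 1.6]{Du}. By \cite[Proposition 7.4]{FPP}, formulas~\eqref{eq_caps} with $n=2$ compute $\ST$ and $\STr$.

We use Palmer's topology~\cite{Pa} on the moduli space, as in~\cite{FPP}. If $M_j\to M$, then $m_f$ and the twisting indices are eventually constant, and the representatives and the heights of the marked points converge. By convexity the representatives are eventually compact and converge in the Hausdorff sense. The shears between representatives determine the vertical lines, so the marked points and the cuts converge as well. Conversely, convergence of the marked representatives implies $M_j\to M$ if the Taylor series and twisting indices are kept fixed.

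\begin{proof}[Proof of Theorem~\ref{thm_lim}(iii)]
We check the three ingredients of the proof of part (i).

First, Lemma~\ref{lem_compact} holds in this setting. For simplices of size bounded below, pass to a subsequence along which the choice of signs is constant. The cuts lie in the closed half-planes complementary to the simplices, and this persists in the limit. So the limit simplex misses the cuts and is admissible. Each small simplex lies close to the boundary in its own representative. The shears are uniformly bi-Lipschitz, so it lies close to the boundary in every representative. The rest of the proof is unchanged.

Second, suppose that the limit packing is positive at all $N$ true vertices of $M$. We claim that $M_j$ has exactly $N$ true vertices for large $j$ in the subsequence. Let $vv'$ be an edge of $M$, and choose a representative whose cuts miss it. The true vertices $v_j\to v$ given by the lemma have the same edge vectors as $v$ in some representative whose cuts miss $v$. The change to the chosen representative is affine near $v$, with the same linear part for $M$ and for $M_j$ when $j$ is large. So $v_j$ has the same edge vectors as $v$ in the chosen representative, and likewise for $v_j'$ and $v'$. By convexity, $v_j$ and $v_j'$ are the endpoints of the side with the same inward normal as $vv'$. This side misses the cuts for large $j$, so it is an edge of $M_j$. These $N$ edges form the whole boundary, which proves the claim. Hence $\ST(M_j)\to\ST(M)$ along the subsequence, by \cite[Theorem 1.3(ii)]{FPP}.

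Third, Lemma~\ref{lem_edge} holds. Perform the initial chops in representatives whose cuts miss the vertices being chopped. Perform the chops along $E_i$ in a representative whose cuts miss $E_i$. By induction these take place in the convex hull of $E_i$ and the closure of the first simplex removed from it. So they miss the cuts for small $\ep$. They are thus corner chops or hidden corner chops in the sense of \cite[Definition 7.9]{FPP}, and they produce semitoric polygons with the same marked points. By the classification of Pelayo and V\~u Ng\d{o}c~\cite{PV}, these polygons belong to semitoric manifolds $M_\ep$ with the Taylor series and twisting indices of $M$, and $M_\ep\to M$. The admissible simplices of $M_\ep$ at an old vertex are exactly those of $M$ whose sides fit into the shortened edges. So the estimates of Lemma~\ref{lem_edge} are unchanged.

The proof of part (i) now applies to $\ST$ and $\STr$.
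\end{proof}

\begin{remark}
Compactness cannot be dropped from Theorem~\ref{thm_lim}(iii). In the topology of~\cite{Pa} the rectangles $[-j,j]\times[0,1]$ converge to the strip $\R\times[0,1]$. We have $\ST^4=2$ on the rectangles, while the strip has no vertices and so has $\ST=0$.
\end{remark}

\begin{remark}\label{rem_open}
The case left open in Theorem~\ref{thm_cont}(ii) contains a non-equivariant problem. Let $X$ be a toric manifold of dimension $2d=2(m-k)$. Let $M_0$ be a toric manifold of dimension $2(n-d)$ on which $\R^k$ has isolated fixed points, scaled so that $c_{\mathrm B}^{k,k}(M_0)>\cB(X)$. Product embeddings and Proposition~\ref{prop_formula} give $\cmk(M_0\times X)=\cB(X)$. So continuity in (ii) for $d\ge3$ would imply continuity of the classical Gromov radius on toric $2d$-manifolds with a given number of fixed points.

In the other direction, our proof would give the missing case if Theorem~\ref{thm_four} held in dimension $2d$. That extension would also make the Gromov radius monotone under inclusion of Delzant polytopes, which Chaidez and Wormleighton~\cite{CW} proved for polygons. We do not know a proof in higher dimensions.
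\end{remark}

\end{document}
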